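# A short proof of the tail asymptotics for random walks above a square-root boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov, Sakhanenko, Terveer and Wachtel constructed a space-time harmonic function for a centred random walk killed at a square-root boundary, and found the exact tail of the killing time. We deduce both theorems from one comparison estimate, proved by a Taylor expansion and a telescoping sum. The proof needs no local estimates, maximal inequalities or invariance principle, and treats all values of the exponent at once.

## 1. The result

Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbf EX=0$ and $\mathbf EX^2=1$, and let $S_n=X_1+\dots+X_n$. Fix $c\in\mathbb R$. For $b\ge0$ and $a>c\sqrt b$ put
$$T=T_{a,b}=\inf\{n\ge1:\ a+S_n\le c\sqrt{b+n}\}.$$
With $D_\nu$ the parabolic cylinder function, set
$$\psi_\nu(y)=e^{y^2/4}D_\nu(y),\qquad V_\nu(x,t)=t^{\nu/2}\psi_\nu(x/\sqrt t)\quad(t>0).$$
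Let $p=p(c)$ be the smallest positive zero of $\nu\mapsto\psi_\nu(c)$, and write $V=V_p$.

For a standard Brownian motion $B$ and $z=(x,t)$ with $t>0$ and $x\ge c\sqrt t$, let
$$\tau_z=\inf\{u\ge t:\ x+B(u-t)\le c\sqrt u\}.$$
Novikov [12] used the functions $V_\nu$ to study this time. Uchiyama [13] (see also [2]) showed that there is a constant $\varkappa=\varkappa(c)>0$ such that, for each fixed $z$,
$$\lim_{u\to\infty}u^{p/2}\,\mathbf P(\tau_z>u)=\varkappa V(z).\tag{1}$$
On the boundary $x=c\sqrt t$ we have $\tau_z=t$, and both sides of (1) vanish.

**Theorem.** *Assume that $\mathbf E|X|^{2+\delta}<\infty$ for some $\delta>0$ and that $\mathbf E(X^+)^p<\infty$.*

**(i)** *For all $b\ge0$ and $a>c\sqrt b$, the limit*
$$W(a,b)=\lim_{n\to\infty}\mathbf E[V(a+S_n,b+n);\,T_{a,b}>n]$$
*exists and is finite. It is non-decreasing in $a$, and*
$$W(a,b)=\mathbf E[W(a+S_n,b+n);\,T_{a,b}>n],\qquad n\ge1.$$
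*For each $\varepsilon>0$, $W(x,t)/V(x,t)\to1$ as $t\to\infty$, uniformly in $x\ge(c+\varepsilon)\sqrt t$.*

**(ii)** *For all $b\ge0$ and $a>c\sqrt b$,*
$$\lim_{n\to\infty}n^{p/2}\,\mathbf P(T_{a,b}>n)=\varkappa W(a,b).$$

**(iii)** *There are $M$ and $n_0$, independent of $a$ and $b$, such that*
$$\mathbf P(T_{a,b}>n)\le M\,W(a,b)\,n^{-p/2}\qquad\text{for } n\ge\max(b,n_0).$$

By (iii), $W(a,b)>0$ unless $T_{a,b}$ is bounded. So (ii) gives $\mathbf P(T_{a,b}>n)\sim\varkappa W(a,b)n^{-p/2}$, with both sides eventually zero in the bounded case.

### Previous results

Breiman [1] treated two-sided square-root boundaries. For one-sided boundaries with $c\le0$, Greenwood and Perkins [7] found the tail up to a slowly varying factor, assuming $\mathbf EX^2\log(1+|X|)<\infty$.

Parts (i) and (ii) are the main results, Theorems 1 and 3, of Denisov, Sakhanenko, Terveer and Wachtel [3], and (iii) is their Corollary 2. They assume $\mathbf E|X|^{2+\delta}+\mathbf E|X|^p<\infty$. Theirs is the only proof I know of. It uses drift estimates in several ranges of $p$, two families of supermartingales, preliminary bounds for $T$ and for the maximum of the walk, and local probability estimates near the boundary. A further argument, based on the functional central limit theorem and an auxiliary stopping time, then gives the tail.

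### What is new

The contribution is the proof. It rests on two observations.

1. The error that the boundary causes in one step is controlled by the probability of being killed in that step. A barrier function that is strictly positive on the boundary loses more than this through the same killing. So we never need to know how often the walk is near the boundary.
2. The resulting estimate is uniform over all solutions of the backward heat equation that obey the same derivative bounds as $V$. Applied to $V$, it gives (i). Applied to smoothed Brownian survival probabilities, it gives (ii) by an interchange of two limits.

As a by-product, the $p$-th moment is needed only for $X^+$.

Several ingredients are known. Expanding a solution of the heat equation along a walk goes back to Lindeberg, Kolmogorov and Petrovsky; see Keener [8] for a use in boundary crossing. Supermartingales of degree below $p$ appear in McConnell [9] and in [3]. Varopoulos [14] and Denisov and Wachtel [4] absorb one-step errors with a superharmonic correction. Powers of harmonic functions are standard Lyapunov functions [10]. The deduction of (iii) from (i) follows [3].

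### Classical facts used

Besides (1) and the ordinary central limit theorem, we use the following three facts. No result of [3] is used. Write $L=\partial_t+\frac12\partial_x^2$, and call $F$ *caloric* if $LF=0$. Put
$$\Omega=\{(x,t):t>0,\ x>c\sqrt t\},\qquad\overline\Omega=\{(x,t):t>0,\ x\ge c\sqrt t\}.$$

**(A) Parabolic cylinder functions** [11, Ch. 12]. The function $\psi_\nu(y)$ is continuous in $\nu$. We have $\psi_0=1$, and $\psi_\nu>0$ for $\nu<0$. For all real $\nu$,
$$\psi_\nu'=\nu\psi_{\nu-1},\qquad\psi_\nu''-y\psi_\nu'+\nu\psi_\nu=0,\qquad\psi_\nu(y)\sim y^\nu\quad(y\to+\infty).$$
Hence $V_\nu$ is caloric and $\partial_xV_\nu=\nu V_{\nu-1}$.

**(B) The Dirichlet problem** [5]. If $f$ is bounded and continuous, then $Hf(z):=\mathbf Ef(\tau_z)$ is continuous on $\overline\Omega$, and smooth and caloric in $\Omega$. (Boundary points are regular because $c\sqrt t$ is locally Lipschitz for $t>0$.)

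**(C) Harris's inequality** [6]. If two events $A,A'$ are both increasing in the independent variables $X_1,\dots,X_n$, then $\mathbf P(A\cap A')\ge\mathbf P(A)\mathbf P(A')$.

## 2. Notation and a barrier

We measure the size of a point of $\overline\Omega$ by
$$\rho(x,t)=(x-c\sqrt t)+\sqrt t.$$
Thus $\rho\ge\sqrt t$ and $\rho(\lambda x,\lambda^2t)=\lambda\rho(x,t)$. For $F$ continuous on $\overline\Omega$ and smooth in $\Omega$, put
$$\|F\|_\sigma=\max_{i+2j\le4}\ \sup_\Omega\ \rho^{\,i+2j-\sigma}\,|\partial_x^i\partial_t^jF|.$$
For caloric $F$ it suffices to bound the $x$-derivatives.

The letters $C$ and $\alpha$ denote positive constants that may change from line to line. They never depend on the point $z$ or on $n$. We write $F\asymp G$ if $\alpha G\le F\le CG$.

**Lemma 1.** *The function $V$ is increasing in $x$ on $\overline\Omega$, vanishes on the boundary, and has $\|V\|_p<\infty$. For each $\varepsilon>0$, $V\asymp\rho^p$ on $\{x\ge(c+\varepsilon)\sqrt t\}$. For each $q\in(0,p)$ there is a function $U$ on $\overline\Omega$ with*
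$$\|U\|_q<\infty,\qquad U\asymp\rho^q,\qquad -LU\asymp\rho^{q-2}.\tag{2}$$

*Proof.* We claim that $\psi_\nu>0$ on $[c,\infty)$ for every $\nu<p$. This holds for $\nu\le0$ by (A). For $0<\nu<p$ we have $\psi_\nu(c)>0$, because $\psi_0(c)=1$ and $p$ is the first zero. Since $\psi_\nu'=\nu\psi_{\nu-1}$, the claim follows by induction on $\lceil\nu\rceil$. The same identity shows that $\psi_p$ increases strictly from $\psi_p(c)=0$.

With $y=x/\sqrt t$ we have $V_\nu/\rho^\nu=\psi_\nu(y)/(1+y-c)^\nu$. This ratio is continuous on $[c,\infty)$ and tends to $1$ at infinity. So $|V_\nu|\le C\rho^\nu$ for every $\nu$, and $V_\nu\asymp\rho^\nu$ for $\nu<p$. It also gives $V\asymp\rho^p$ for $y\ge c+\varepsilon$. From $\partial_xV_\nu=\nu V_{\nu-1}$ we get $\|V_\nu\|_\nu<\infty$.

Now choose $\nu\in(q,p)$, and put $\theta=q/\nu$ and $U=V_\nu^{\,\theta}$. Then $U\asymp\rho^q$, and the chain rule gives $\|U\|_q<\infty$. Since $LV_\nu=0$,
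$$-LU=\tfrac12\theta(1-\theta)\nu^2\,V_\nu^{\theta-2}\,V_{\nu-1}^2\asymp\rho^{q-2}.\qquad\blacksquare$$

## 3. The comparison estimate

Stop the walk at time $T$ and place it on the boundary:
$$Z_n=(a+S_n,\ b+n)\quad(n<T),\qquad Z_n=(c\sqrt{b+T},\ b+T)\quad(n\ge T).$$
This is a Markov chain. We write $\mathbf E_z$ when it starts at $z$, and $\Delta F(z)=\mathbf E_zF(Z_1)-F(z)$.

From $z=(x,t)$ with $x>c\sqrt t$, the chain moves to $Z_1=(x',t+1)$, where $x'=\max(x+X,\,c\sqrt{t+1})$ and $X=X_1$. Hence
$$|x'-x|\le|X|+|c|,\qquad\rho(Z_1)\le\rho(z)+X^++C.\tag{3}$$
In particular $\mathbf E\rho(Z_n)^p<\infty$ for every $n$.

Put $\eta=\delta/(3+\delta)$, so that $(1-\eta)(2+\delta)=2+\eta$. For $z\in\Omega$, writing $\rho=\rho(z)$, set
$$h=\rho^{1-\eta},\qquad w(z)=\rho^{-2}+\mathbf P_z(T=1,\ |X|\le h).$$

**Lemma 2 (one step).** *Let $0<\sigma\le p$. There are $C$ and $R$ such that, for all $F$ with $\|F\|_\sigma<\infty$ and all $z\in\Omega$ with $\rho\ge R$,*
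$$|\Delta F(z)-LF(z)|\le C\,\|F\|_\sigma\,\rho^{\sigma-\eta}\,w(z).$$

*Proof.* Assume $\|F\|_\sigma=1$, and let
$$Q=F(z)+F_t(z)+F_x(z)X+\tfrac12F_{xx}(z)X^2.$$
Since $\mathbf EQ=F(z)+LF(z)$, it suffices to bound $\mathbf E_z|F(Z_1)-Q|$.

Join $z$ to $Z_1$ by two segments parallel to the axes, with corner $(x',t)$ if $c>0$ and $(x,t+1)$ if $c\le0$. This path lies in $\Omega$, except possibly for its endpoint. If $|X|\le h$ and $R$ is large, then by (3) every point $z'$ of the path has $\rho/2\le\rho(z')\le2\rho$. We consider three events.

*Small step with survival: $|X|\le h$ and $T>1$.* Here $x'=x+X$. Taylor's formula along the path gives
$$|F(Z_1)-Q|\le C\rho^{\sigma-3}(1+|X|^3)\le C\rho^{\sigma-3}(1+hX^2).$$
This event contributes at most $C\rho^{\sigma-2-\eta}$.

*Small step with killing: $|X|\le h$ and $T=1$.* The mean value theorem along the path gives $|F(Z_1)-F(z)|\le C\rho^{\sigma-1}h$. The same bound holds for $|Q-F(z)|$, since $1\le h\le\rho$. This event contributes at most $C\rho^{\sigma-\eta}\,\mathbf P_z(T=1,|X|\le h)$.

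*Large step: $|X|>h$.* Let $r=\max(p,2+\delta)$, so that $\mathbf E(X^+)^r<\infty$. By (3),
$$|F(Z_1)|+|Q|\le C(\rho+X^+)^\sigma+C\rho^\sigma(|X|/h)^2\le C\rho^\sigma\big[(X^+/h)^r+(|X|/h)^{2+\delta}\big].$$
This event contributes at most $C\rho^\sigma h^{-2-\delta}=C\rho^{\sigma-2-\eta}$. $\blacksquare$

From now on fix $q$ with $\max(0,p-\eta)<q<p$, and let $U$ be as in (2).

**Proposition 3 (comparison).** *Let $\mathcal H$ be the set of caloric functions $F$ with $\|F\|_p\le1$. For every starting point $(a,b)$ with $b\ge0$ and $a>c\sqrt b$, the sequence $\mathbf EF(Z_n)$ converges as $n\to\infty$, uniformly in $F\in\mathcal H$. Moreover,*
$$|\mathbf E_zF(Z_n)-F(z)|\le C\,(1+\rho(z)^q)\qquad(z\in\Omega,\ n\ge0,\ F\in\mathcal H).\tag{4}$$

*Proof.* Let $U_1(z)=\mathbf E_z[U(Z_1);T>1]$, and suppose first that $\rho\ge R$. On $\{|X|\le h\}$ we have $\rho(Z_1)\ge\rho/2$, so $U(Z_1)\ge\alpha\rho^q$. Lemma 2 and (2) therefore give
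$$
\begin{aligned}
U(z)-U_1(z)&=-\Delta U(z)+\mathbf E_z[U(Z_1);T=1]\\
&\ge-LU(z)-C\rho^{q-\eta}w(z)+\alpha\rho^q\,\mathbf P_z(T=1,|X|\le h)\\
&\ge(\alpha\rho^q-C\rho^{q-\eta})\,w(z).
\end{aligned}
$$
For $F\in\mathcal H$, Lemma 2 gives $|\Delta F(z)|\le C\rho^{p-\eta}w(z)$. As $q>p-\eta$, we can enlarge $R$, independently of $F$, so that $|\Delta F|\le U-U_1$ wherever $\rho\ge R$.

Where $\rho<R$ we have $t<R^2$, and by (3) the sum $|\Delta F|+U_1$ is at most a constant $K$ independent of $F$. Thus
$$|\Delta F|\le U-U_1+K\,\mathbf 1_{\{t<R^2\}}\qquad\text{on }\Omega.$$

Put $u_n=\mathbf E[U(Z_n);T>n]$, which is finite and non-negative. By the Markov property,
$$|\mathbf EF(Z_{n+1})-\mathbf EF(Z_n)|=\big|\mathbf E[\Delta F(Z_n);T>n]\big|\le u_n-u_{n+1}+K\,\mathbf 1_{\{n<R^2\}}.$$
This holds for $n\ge1$, and also for $n=0$ when $b>0$.

The terms on the right are non-negative and do not depend on $F$. Their sum over $n\ge1$ is at most $u_1+KR^2$, which proves uniform convergence. Summing from $n=0$ bounds the left side of (4) by $U(z)+K(R^2+1)$. $\blacksquare$

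## 4. Brownian test functions

Let $\mathcal C$ be the class of smooth functions on $(0,\infty)$ that vanish on $(0,1]$ and are constant near infinity. Recall that $Hf(z)=\mathbf Ef(\tau_z)$. Brownian scaling gives
$$\tau_{(\lambda x,\lambda^2t)}\overset{d}{=}\lambda^2\tau_{(x,t)}.\tag{5}$$
The next lemma uses (5) to turn the heat equation into an ordinary differential equation. This yields derivative bounds up to the boundary.

**Lemma 4.** *$\|Hf\|_p<\infty$ for every $f\in\mathcal C$.*

*Proof.* By (B), it suffices to prove that
$$|\partial_x^iHf|\le C_{f,i}\,\rho^{p-i}\quad\text{on }\Omega,\qquad\text{for all }f\in\mathcal C.\tag{6}$$
We use induction on $i$.

For $i=0$, let $z_*=(1+2|c|,\,1)\in\Omega$. If $z=(x,t)$ has $\rho(z)=1$, then $t\le1$ and $x\le1+|c|$. Hence
$$x-c\sqrt{t+s}\le1+2|c|-c\sqrt{1+s}\qquad(s\ge0),$$
and so $\tau_z\le\tau_{z_*}$. For general $z$, we use (5) and then (1) at the single point $z_*$:
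$$|Hf(z)|\le C\,\mathbf P(\tau_z>1)\le C\,\mathbf P(\tau_{z_*}>\rho^{-2})\le C\rho^p.$$

For the induction step, let $F=Hf$ and $G=Hg$, where $g(u)=2uf'(u)$. Note that $g\in\mathcal C$. By (5), $F(\lambda x,\lambda^2t)=\mathbf Ef(\lambda^2\tau_{(x,t)})$. Differentiating at $\lambda=1$ gives $xF_x+2tF_t=G$. Since $2F_t=-F_{xx}$, this says
$$\partial_x\big(e^{-x^2/(2t)}F_x\big)=-t^{-1}e^{-x^2/(2t)}G.$$
As $G$ is bounded, $e^{-x^2/(2t)}F_x$ has a limit as $x\to\infty$. As $F$ is bounded, that limit is zero. Integrating from $x$ to $\infty$, we obtain
$$F_x(x,t)=\int_0^\infty e^{-xv-tv^2/2}\,G(x+tv,t)\,dv.\tag{7}$$

Write $\rho=\rho(x,t)$. From $x=\rho+(c-1)\sqrt t$ and $t\le\rho^2$ we get
$$xv+\tfrac12tv^2\ge\rho v-\tfrac12(c-1)^2,\qquad\rho\le\rho(x+tv,t)\le\rho\,(1+\rho v).$$
Assume (6) for all orders up to $i$, and apply it to $g$. These bounds allow us to differentiate (7) $i$ times under the integral, and they give
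$$|\partial_x^{i+1}F|\le C\sum_{j=0}^i\int_0^\infty v^{i-j}e^{-\rho v}\,\rho^{p-j}(1+\rho v)^p\,dv\le C\rho^{p-i-1}.\qquad\blacksquare$$

## 5. Proof of the Theorem

### Part (i)

Since $V$ vanishes on the boundary,
$$W_n(a,b):=\mathbf E[V(a+S_n,b+n);T>n]=\mathbf EV(Z_n).$$
Apply Proposition 3 to $V/\|V\|_p$. It shows that $W_n$ converges to a finite limit $W$, and that
$$|W_n-V|\le C(1+\rho^q),\qquad|W-V|\le C(1+\rho^q)\qquad\text{on }\Omega.$$
On $\{x\ge(c+\varepsilon)\sqrt t\}$ we have $V\asymp\rho^p$ and $\rho\ge\sqrt t$. As $q<p$, it follows that $W/V\to1$ uniformly there as $t\to\infty$.

The random variable $V(a+S_n,b+n)\mathbf 1_{\{T_{a,b}>n\}}$ is non-decreasing in $a$, and hence so is $W$.

The Markov property gives $W_{n+m}(a,b)=\mathbf E[W_m(Z_n);T>n]$. Since $0\le W_m\le C(1+\rho^p)$ and $\mathbf E\rho(Z_n)^p<\infty$, we may let $m\to\infty$ by dominated convergence. This proves the harmonicity identity.

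### Part (ii)

Fix $\varepsilon>0$ and a non-decreasing $f\in\mathcal C$ that equals $1$ on $[1+\varepsilon,\infty)$. For real $N\ge1$ define
$$F_N(x,t)=N^{p/2}\,\mathbf Ef(\tau_{(x,t)}/N)=N^{p/2}\,Hf(x/\sqrt N,\ t/N).$$
Each $F_N$ is caloric. By the homogeneity of $\rho$ and Lemma 4, $\|F_N\|_p=\|Hf\|_p<\infty$. We compute the limits of $\mathbf EF_N(Z_n)$ in $N$ and in $n$.

*Fix $n\ge1$ and let $N\to\infty$.* By (1), for every $z\in\overline\Omega$,
$$F_N(z)=\int_1^{1+\varepsilon}f'(u)\,N^{p/2}\,\mathbf P(\tau_z>Nu)\,du\ \longrightarrow\ \gamma\varkappa V(z),$$
where $\gamma=\int_1^{1+\varepsilon}f'(u)u^{-p/2}\,du$ lies in $[(1+\varepsilon)^{-p/2},1]$. Since $|F_N|\le\|Hf\|_p\,\rho^p$, dominated convergence gives
$$\mathbf EF_N(Z_n)\longrightarrow\gamma\varkappa W_n(a,b).$$

*Fix $N$ and let $n\to\infty$.* We have $T<\infty$ a.s., because $\liminf S_n/\sqrt n=-\infty$ a.s. The function $F_N$ is bounded and equals $N^{p/2}f(t/N)$ on the boundary. Hence
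$$\mathbf EF_N(Z_n)\longrightarrow N^{p/2}\,\mathbf Ef\big((b+T)/N\big).$$

By Proposition 3, the second convergence is uniform in $N$. So the two limits may be interchanged:
$$\lim_{N\to\infty}N^{p/2}\,\mathbf Ef\big((b+T)/N\big)=\gamma\varkappa W(a,b).$$
Since $\mathbf 1_{(1+\varepsilon,\infty)}\le f\le\mathbf 1_{(1,\infty)}$, the lower and upper limits of $N^{p/2}\mathbf P(b+T>N)$ both lie between
$$(1+\varepsilon)^{-p/2}\varkappa W(a,b)\qquad\text{and}\qquad(1+\varepsilon)^{p/2}\varkappa W(a,b).$$
Let $\varepsilon\downarrow0$ and take $N=b+n$.

### Part (iii)

Let $A_n=\{S_n\ge(|c|+2)\sqrt n\}$. If $n\ge b$, then on $A_n$
$$a+S_n\ge c\sqrt{b+n}+2\sqrt n\ge(c+1)\sqrt{b+n}.$$
By (i) and the central limit theorem, there are $n_0$ and $\alpha>0$ such that

- $W(x,t)\ge\alpha t^{p/2}$ whenever $t\ge n_0$ and $x\ge(c+1)\sqrt t$;
- $\mathbf P(A_n)\ge\alpha$ whenever $n\ge n_0$.

The events $A_n$ and $\{T>n\}$ are both increasing in $X_1,\dots,X_n$. For $n\ge\max(b,n_0)$, harmonicity and (C) give
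$$W(a,b)=\mathbf E[W(Z_n);T>n]\ge\alpha n^{p/2}\,\mathbf P(A_n,\,T>n)\ge\alpha^2n^{p/2}\,\mathbf P(T>n).\qquad\blacksquare$$

**Remark.** Corollary 2 of [3] is stated for all $n\ge b$, but a threshold $n_0$ is necessary. For the simple random walk with $c=6$, $a=8$ and $b=0$, we have $1<T\le4$ surely. Then $W(8,0)=0$ while $\mathbf P(T>1)=1$.
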